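\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A short computation of the Noether number for the groups with a cyclic subgroup of index two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the formula of Cziszter and Domokos for the generalized Noether numbers of the non-cyclic finite groups with a cyclic subgroup of index two.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group whose order is invertible in the field $\F$. Its Noether number $\beta(G)$ is the least $d$ such that for every finite dimensional $G$-module $V$ the invariants of degree at most $d$ generate the algebra $\F[V]^G$. The bound $\beta(G)\le |G|$ is due to Noether \cite{noether} in characteristic zero, and to Fleischmann \cite{fleischmann} and Fogarty \cite{fogarty} in general. Cziszter and Domokos \cite{CzD1} introduced the generalized Noether numbers $\beta_k(G)$, where $\beta_1=\beta$. In \cite{CzD2} they computed them for all non-cyclic groups with a cyclic subgroup of index two: $\beta_k(G)-\frac12|G|k$ equals $2$ if $G$ is dicyclic, and $1$ otherwise. Our purpose is to give a simpler proof of this result, stated below as Theorem~\ref{thm:main}. The value of $\beta(G)$ for dihedral groups had been found earlier by Schmid \cite{schmid} and Sezer \cite{sezer}. Later Han and Zhang \cite{HZ} determined $\beta(Z_{mn}\rtimes Z_m)$, which for $m=2$ covers some of the split extensions considered here.

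The proof in \cite{CzD2} goes through Burnside's list of the $2$-groups with a cyclic subgroup of index two. It relies on the reduction lemmata of \cite{CzD1} and on additive results of Cauchy--Davenport, Freeze--Smith and Savchev--Chen, and it needs separate arguments for two families of non-split extensions. We use none of these results. One argument treats all the non-abelian groups that are not dihedral, the combinatorics is reduced to the pigeonhole principle, and only the case $k=1$ requires any analysis of sequences. We keep two ideas from \cite{CzD2}: the identity \eqref{eq:corner}, and the method of grouping the variables into invariants of the center and exchanging variables between the groups.

Section~\ref{sec:prel} fixes the notation, and Section~\ref{sec:lower} gives the lower bounds. The only fact needed about zero-sum sequences is proved in Section~\ref{sec:zerosum}, and it is applied to dihedral quotients in Section~\ref{sec:dihedral}. The core of the paper is Section~\ref{sec:core}, where we show that the Hilbert ideal contains all forms of degree $\frac12|G|+1$ unless $G$ is cyclic or dicyclic. Section~\ref{sec:powers} carries such a statement over to all powers of the Hilbert ideal, for an arbitrary finite group. The theorem is deduced in Section~\ref{sec:main}.

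\section{Preliminaries}\label{sec:prel}

For a finite dimensional $G$-module $V$ we put
\[L:=\F[V],\qquad R:=L^G,\qquad J:=R_+L,\]
so $J$ is the \emph{Hilbert ideal}. The group acts on $L$ from the right. A subscript $d$ denotes the homogeneous component of degree $d$, and a subscript $+$ denotes the sum of the components of positive degree. For $k\ge1$ the number $\beta_k(G,V)$ is the top degree of $R_+/R_+^{k+1}$, and $\beta_k(G):=\sup_V\beta_k(G,V)$.

Extension of scalars does not change $\beta_k(G,V)$. Passing to a direct summand of $V$ does not increase it, because restriction of invariants to a summand is surjective. Since every module over the algebraic closure of $\F$ is a summand of a multiple of the regular module, we may and shall assume that $\F$ is algebraically closed.

Our upper bounds come from the following standard observation (cf.\ \cite[Section 3]{CzD3}).

\begin{lemma}\label{lemma:reynolds}
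If $L_d\subseteq J^k$, then $\beta_k(G,V)\le d$.
\end{lemma}

\begin{proof}
For $j>d$ we have $R_j\subseteq L_dL_+\subseteq R_+^kL_+$. Averaging over $G$ gives $R_j\subseteq R_+^{k+1}$.
\end{proof}

Except in Section~\ref{sec:powers}, $G$ is a non-cyclic group of order $2n$ with a cyclic subgroup $A$ of order $n$, and $b\in G\setminus A$. Suppose that conjugation by $b$ inverts $A$. Then $b^2\in A$ is its own inverse. If $b^2=1$, then $G$ is \emph{dihedral}; we include the four-group here. Otherwise $n\ge4$ is even, $b^2$ is the involution of $A$, and $G$ is the \emph{dicyclic} group $Dic_{2n}$. For a dihedral or dicyclic group we always choose $A$ so that $b$ inverts it.

Character groups are written additively. A non-zero $f\in L$ is a \emph{weight vector} of \emph{weight} $\theta(f)=\omega\in\hat A$ if $f^a=\omega(a)f$ for all $a\in A$. In this case $f^b$ is a weight vector of weight $\omega^b$, where $\omega^b(a)=\omega(bab^{-1})$. The space $L_d$ is spanned by products of $d$ linear weight vectors. If $f\in L_+$ has weight $0$, then
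\[\tau(f):=f+f^b\in R_+.\]

\section{The lower bounds}\label{sec:lower}

The modules and invariants used in this section are those of \cite{CzD2}.

\begin{proposition}\label{prop:lower}
We have $\beta_k(G)\ge kn+1$. If $G$ is dicyclic, then $\beta_k(G)\ge kn+2$.
\end{proposition}

\begin{proof}
Let $\omega$ be a generator of $\hat A$. The module induced from $\omega$ has a basis $x,y$ of weights $\omega,\omega^b$, with $x^b=y$ and $y^b=\omega(b^2)x$. Let $w$ be a further variable of weight $0$ with $w^b=-w$, and take $L=\F[x,y,w]$. The only $A$-invariant monomials outside the ideal $(x^n,y,w^2)$ are $1$ and $w$, and $w$ does not occur in any $G$-invariant. Hence $R_+^{k+1}\subseteq(x^n,y,w^2)^{k+1}$. This monomial ideal does not contain $x^{kn}w$, so the invariant $(x^{kn}-y^{kn})w$ is not in $R_+^{k+1}$.

If $G$ is dicyclic, take $L=\F[x,y]$. Now $\omega^b=-\omega$ and $(xy)^b=-xy$. The only $A$-invariant monomials outside $(x^n,y^2)$ are $1$ and $xy$, and $xy$ does not occur in any $G$-invariant. Hence $R_+^{k+1}\subseteq (x^n,y^2)^{k+1}$. This ideal does not contain $x^{kn+1}y$, so the invariant $(x^{kn}-y^{kn})xy$ is not in $R_+^{k+1}$.
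\end{proof}

\section{A lemma on zero-sum sequences}\label{sec:zerosum}

The order of the terms in a sequence is irrelevant, and $\alpha^j$ stands for $j$ terms equal to $\alpha$. A sequence is \emph{zero-sum free} if no non-empty subsequence has sum $0$. We write $p(S)$ for the largest number of disjoint pairs of unequal terms in the sequence $S$.

It is well known that a long sequence with few zero-sum subsequences has many equal terms, see \cite{BEN, SC}. The following weak form of this principle is enough for us. Its proof is the folklore argument with partial sums and transposed neighbours.

\begin{lemma}\label{lemma:zerosum}
Let $S=(s_1,\dots,s_N)$ be a sequence over an abelian group $C$, and let $p=p(S)$.
\begin{itemize}
\item[(i)] If $N+p\ge q|C|$, then $S$ has $q$ disjoint non-empty zero-sum subsequences.
\item[(ii)] If $S$ is zero-sum free and $N=|C|-1\ge1$, then $S=(\alpha^N)$ for a generator $\alpha$ of $C$.
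\item[(iii)] If $N\ge2p+2$, then all but $p$ terms of $S$ are equal.
\end{itemize}
\end{lemma}

\begin{proof}
Number the terms so that $s_{2i-1}\ne s_{2i}$ for $1\le i\le p$.

(i) Consider the $N+p+1$ index sets
\[\{1,\dots,j\}\quad(0\le j\le N),\qquad \{1,\dots,2i-2\}\cup\{2i\}\quad(1\le i\le p).\]
Some $q+1$ of the corresponding subsequences have the same sum. Two of our sets are incomparable only if they are $\{1,\dots,2i-1\}$ and $\{1,\dots,2i-2\}\cup\{2i\}$, and then their sums differ. So these $q+1$ sets form a chain, and its successive differences give the required subsequences.

(ii) By (i) we have $p=0$, so $S=(\alpha^N)$. The order of $\alpha$ exceeds $N$.

(iii) By the maximality of $p$, the terms $s_{2p+1},\dots,s_N$ have a common value $\alpha$. Each of the $p$ pairs contains $\alpha$, since otherwise we could match its members with $s_{N-1}$ and $s_N$ and obtain $p+1$ pairs.
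\end{proof}

\section{Dihedral quotients}\label{sec:dihedral}

Let $Z\le A$ be a central subgroup of $G$ such that $b^2\in Z$, the element $b$ inverts $A/Z$, and $r:=[A:Z]\ge2$. The characters of $A$ that are trivial on $Z$ form a cyclic group $B\le\hat A$ of order $r$, on which $b$ acts as $-1$.

\begin{proposition}\label{prop:blocks}
Let $u_1,\dots,u_l\in L_+$ be $Z$-invariant weight vectors with $u_1\cdots u_l\notin J$, and consider the sequence $S=(\theta(u_1),\dots,\theta(u_l))$ over $B$.
\begin{itemize}
\item[(i)] There is at most one non-empty set $P\subseteq\{1,\dots,l\}$ with $\sum_{i\in P}\theta(u_i)=0$.
\item[(ii)] We have $l\le r$.
\item[(iii)] If $l=r$, then $S$ is $(\alpha^r)$ or $(0,\alpha^{r-1})$ for a generator $\alpha$ of $B$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $P\ne Q$ are two such sets. Let $e,f,h$ be the products of the $u_i$ over $P\cap Q$, $P\setminus Q$, $Q\setminus P$ respectively, an empty product being $1$. Then $ef$, $eh$ and $f^bh$ lie in $L_+$ and have weight $0$. As $b^2$ fixes $f$, we have the following identity from \cite[Section 5]{CzD2}:
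\begin{equation}\label{eq:corner}
2efh=\tau(ef)h+\tau(eh)f-\tau(f^bh)e^b.
\end{equation}
Thus the divisor $efh$ of $u_1\cdots u_l$ lies in $J$. This contradiction proves (i).

Now let $l\ge r$. By Lemma~\ref{lemma:zerosum}(i) a set $P$ as in (i) exists. Delete from $S$ one term $\gamma$ indexed by $P$. By (i) the remaining $l-1$ terms form a zero-sum free sequence. Hence $l=r$, and by Lemma~\ref{lemma:zerosum}(ii) these terms are all equal to a generator $\alpha$. Write $\gamma=-j\alpha$ with $0\le j\le r-1$. There are $\binom{r-1}{j}$ ways to complete $\gamma$ to a zero-sum subsequence, so $j\in\{0,r-1\}$ by (i). That is, $\gamma\in\{0,\alpha\}$.
\end{proof}

Taking $Z=\{1\}$ in (ii) we obtain:

\begin{corollary}\label{cor:dihedral}
If $G$ is dihedral of order $2n\ge4$, then $L_{n+1}\subseteq J$.
\end{corollary}

\section{The Hilbert ideal in degree $n+1$}\label{sec:core}

\begin{proposition}\label{prop:core}
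If $G$ is not dicyclic, then $L_{n+1}\subseteq J$.
\end{proposition}

\begin{proof}
The abelian case is classical. Here $n$ is even and $G\cong Z_n\times Z_2$. As $L_1$ is spanned by $G$-eigenvectors, it suffices to find a non-empty zero-sum subsequence in any sequence of length $n+1$ over $\hat G$. Over $\hat G/2\hat G\cong Z_2\times Z_2$ any three terms contain a non-empty zero-sum subsequence, and any four contain one of length at most two. So our sequence has $n/2$ disjoint non-empty subsequences with sums in $2\hat G$. Since $|2\hat G|=n/2$, some of these sums add up to $0$ by Lemma~\ref{lemma:zerosum}(i).

By Corollary~\ref{cor:dihedral} we may now assume that $G$ is neither abelian nor dihedral. Let $Z$ be the centralizer of $b$ in $A$. It contains $b^2$ and $a\cdot bab^{-1}$ for all $a\in A$, so Section~\ref{sec:dihedral} applies to it. With $z:=|Z|$ we have $n=rz$. Here $r\ge2$ because $G$ is not abelian, and $z\ge2$ because $G$ is not dihedral.

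Suppose that a product $m=x_1\cdots x_{n+1}$ of linear weight vectors is not in $J$. We shall deduce that $G$ is dicyclic. The \emph{factors} $x_i$ are distinguished by their indices, even if some of them coincide. The \emph{central character} of $x_i$ is the restriction of $\theta(x_i)$ to $Z$. A \emph{block} is a non-empty $Z$-invariant subproduct of $m$. Proposition~\ref{prop:blocks} applies to any family of disjoint blocks.

\medskip\noindent
\emph{Step 1. At least $(r-1)z+3$ factors have the same central character $\varepsilon$. It generates $\hat Z$, and no factor is $Z$-invariant.}

Let $S$ be the sequence of the $rz+1$ central characters. There are no $r+1$ disjoint blocks, so $p(S)\le z-2$ by Lemma~\ref{lemma:zerosum}(i). Lemma~\ref{lemma:zerosum}(iii) gives the first claim. Next, any $(r-1)z$ factors contain $r-1$ disjoint blocks, so no $z+1$ factors contain two disjoint blocks. Hence $\varepsilon$ cannot have order at most $z/2$. Also no factor can be a block by itself, as any $z$ further factors contain a second one.

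\medskip
Call the factors with central character $\varepsilon$ \emph{ordinary}. A \emph{frame} consists of $r$ disjoint blocks and one ordinary factor outside them, called the \emph{spare}. Any permutation of the ordinary factors transforms frames into frames. We use two kinds of frames.
\begin{itemize}
\item A \emph{standard} frame is obtained by choosing a spare, forming $r-1$ blocks of $z$ ordinary factors each, and finding a last block among the remaining $z$ factors.
\item In a \emph{mixed} frame every block contains an ordinary factor, and some block contains at least two. Such a frame exists. Indeed, if a standard frame is not mixed, then its last block has a factor with central character $j\varepsilon$, where $2\le j\le z-1$. Exchange this factor for $j$ factors of the first block.
\end{itemize}

\noindent
\emph{Step 2. Let $y$ be the spare of a frame, and let $x$ be an ordinary factor of one of its blocks $u$, with $\theta(x)\ne\theta(y)$. Then $u$ has weight $0$ either before or after interchanging $x$ and $y$.}

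Otherwise, by Proposition~\ref{prop:blocks}(iii), the two weights taken by $u$ are distinct generators $\alpha,\alpha'$ of $B$, and the weights of the other blocks lie in $\{0,\alpha\}\cap\{0,\alpha'\}=\{0\}$. As $B$ has two distinct generators, $r\ge3$. So two blocks have weight $0$, contrary to Proposition~\ref{prop:blocks}(i).

\medskip\noindent
\emph{Step 3. With at most one exception, the ordinary factors have the same weight $\omega$.}

There are at least five ordinary factors. So if the claim fails, then by Lemma~\ref{lemma:zerosum}(iii) there are four of them, say $x,y,x',y'$, with $\theta(x)\ne\theta(y)$ and $\theta(x')\ne\theta(y')$. Take a mixed frame in which $x',y'$ lie in a block $u$, the factor $x$ lies in another block $v$, and $y$ is the spare. By Step 2 we may assume that $v$ has weight $0$, after interchanging $x$ and $y$ and renaming them if necessary. Now interchange $y$ and $y'$, so that $y'$ becomes the spare. Step 2, applied to $x'$ and $y'$, lets us give weight $0$ to $u$ as well, without changing $v$. This contradicts Proposition~\ref{prop:blocks}(i).

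\medskip\noindent
\emph{Step 4. We have $\hat A=\langle\omega\rangle+B$ and $\omega^b\ne\omega$.}

The first claim holds because $\omega$ restricts to a generator of $\hat Z$. Since $G$ is not abelian, $b$ acts non-trivially on $\hat A$. If $r=2$, then $b$ fixes $B$ pointwise, so it moves $\omega$. If $r\ge3$, take a standard frame whose first two blocks consist of factors of weight $\omega$. By Proposition~\ref{prop:blocks}(iii) their common weight $z\omega$ generates $B$. Thus $\omega$ generates $\hat A$, and again $b$ moves it.

\medskip\noindent
\emph{Step 5. The group $G$ is dicyclic.}

If $m=uv$, where $u$ is a non-empty subproduct of weight $0$, then
\[u^bv=\tau(u)v-m\notin J.\]
Applying $b$ to a factor does not change its central character. So Steps 1--4 hold for $u^bv$ too, and its ordinary factors are in the same positions.

We may assume that $m$ has two ordinary factors of different weights. Indeed, suppose that they all have weight $\omega$. By Lemma~\ref{lemma:zerosum}(i), some blocks of a mixed frame have a product $u$ of weight $0$. Then $u^bv$ has an ordinary factor of weight $\omega^b$, while the spare still has weight $\omega\ne\omega^b$. We replace $m$ by $u^bv$, and let $\omega$ denote the weight that Step 3 gives for this new product.

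Use two ordinary factors of different weights as the spare and as a factor of the first block in a standard frame. Step 2 yields a factorization $m=uv$, where $u$ has weight $0$ and consists of $z$ ordinary factors. By Step 1 there are at least three ordinary factors in $v$, and at least two of them have weight $\omega$. So by Step 3, applied to $u^bv$, at most one factor of $u^b$ has a weight other than $\omega$. But by Step 3, applied to $m$, at least $z-1$ factors of $u^b$ have weight $\omega^b\ne\omega$. Therefore $z=2$, and the two factors of $u^b$ have weights $\omega^b$ and $\omega$. As $u^b$ has weight $0$, we get $\omega^b=-\omega$.

Thus $b$ acts as $-1$ on $\hat A=\langle\omega\rangle+B$, which means that it inverts $A$. Since $G$ is not dihedral, it is dicyclic.
\end{proof}

\section{Powers of the Hilbert ideal}\label{sec:powers}

In this section $G$ is an arbitrary finite group of order invertible in $\F$, and $G'$ is its commutator subgroup. The proof below shows that forms of degree $d+2$ lie in the ideal generated by the invariants of positive degree at most $d$. For abelian groups this corresponds to a known fact on short zero-sum subsequences, see \cite{WZ}. The concluding induction is the usual one, cf.\ \cite[Section 4]{CzD3}.

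\begin{proposition}\label{prop:powers}
Suppose that every homomorphism $G\to\F^\times$ has order at most $d$, and that $L_{d+1}\subseteq J$. Then $L_{kd+1}\subseteq J^k$ for all $k\ge1$.
\end{proposition}

\begin{proof}
Let $I$ be the $G$-stable ideal of $L$ generated by $R_1+\dots+R_d$, and write $\equiv$ for congruence modulo $I$. We have $L_{d+1}=J_{d+1}=I_{d+1}+R_{d+1}$, so $G$ acts trivially on $L_{d+1}/I_{d+1}$. Let $x,y\in L_1$, $w\in L_d$ and $g\in G$. Applying $g^{-1}$ to $x^gw$ and to $y^gw$, we get
\begin{equation}\label{eq:move}
x^gyw\equiv xyw^{g^{-1}}\equiv xy^gw.
\end{equation}
Using this three times, we find for all $g,h\in G$ that
\[x^{gh}yw\equiv x^gy^hw\equiv xy^{hg}w\equiv x^{hg}yw.\]
Since $x$ is arbitrary, it follows that $x^cyw\equiv xyw$ for all $c\in G'$. Hence in a product of $d+2$ linear forms we may replace the factors, one at a time, by their averages over $G'$ without changing the class modulo $I$. The space $L_1^{G'}$ is spanned by $G$-eigenvectors, so $L_{d+2}$ is spanned modulo $I$ by products of linear $G$-eigenvectors.

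If two factors of such a product belong to different characters of $G$, then the product lies in $I$ by \eqref{eq:move}. If all factors belong to the same character, of order $j\le d$, then any $j$ of them multiply to an invariant, and again the product lies in $I$. Thus $L_{d+2}\subseteq I$. For $k\ge2$ this gives
\[L_{kd+1}\subseteq\sum_{i=1}^dR_iL_{kd+1-i}\subseteq J\,L_{(k-1)d+1},\]
and the claim follows by induction on $k$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

In \cite{CzD2} the exceptional groups are listed as $Dic_{4t}$ with $t$ even and $Z_t\rtimes_{-1}Z_4$ with $t\ge3$ odd. For odd $t$ we have $Z_t\rtimes_{-1}Z_4\cong Dic_{4t}$, so these are exactly the dicyclic groups.

\begin{theorem}[Cziszter--Domokos \cite{CzD2}]\label{thm:main}
Let $G$ be a finite non-cyclic group with a cyclic subgroup of index two, and let $\F$ be a field in which $|G|$ is invertible. Then for every $k\ge1$ we have
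\[\beta_k(G)=\frac12|G|k+
\begin{cases}
2&\text{if $G$ is dicyclic,}\\
1&\text{otherwise.}
\end{cases}\]
\end{theorem}

\begin{proof}
Let $|G|=2n$. The lower bounds are given by Proposition~\ref{prop:lower}.

Suppose that $G$ is not dicyclic. Since $G$ is not cyclic, its cyclic quotients have order at most $n$. So Propositions~\ref{prop:core} and~\ref{prop:powers} give $L_{kn+1}\subseteq J^k$ for every $G$-module, and $\beta_k(G)\le kn+1$ by Lemma~\ref{lemma:reynolds}.

Suppose that $G$ is dicyclic. Then $Z:=\langle b^2\rangle$ has order $2$, and $D:=G/Z$ is dihedral of order $2r$, where $r=n/2\ge2$. By Lemma~\ref{lemma:zerosum}(i), a product of $kn+2=2(kr+1)$ linear weight vectors is divisible by a product $u_1\cdots u_{kr+1}$ with all $u_i\in L_+^Z$. The $G$-orbits of the $u_i$ span a $D$-module $U\subseteq L_+$. Its symmetric algebra $T$ satisfies
\[T_{kr+1}\subseteq(T_+^D)^kT\]
by Corollary~\ref{cor:dihedral} and Proposition~\ref{prop:powers}. The inclusion of $U$ in $L$ extends to an equivariant algebra homomorphism $T\to L$, which maps $T_+^D$ into $R_+$. Hence $u_1\cdots u_{kr+1}\in J^k$. This proves $L_{kn+2}\subseteq J^k$, and $\beta_k(G)\le kn+2$ by Lemma~\ref{lemma:reynolds}.
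\end{proof}

\end{document}
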